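\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sHom}{\underline{Hom}}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\res}{res}
\newcommand{\ot}{\otimes}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\StMod}{\mathsf{StMod}}
\newcommand{\tH}{\widehat{H}}
\newcommand{\kos}{/\!\!/}
\newcommand{\da}{{\downarrow}}
\newcommand{\at}[1]{\langle #1\rangle}

\title[Localising ideals by restriction to the diagonal]
{Localising ideals for the Benson--Witherspoon Hopf algebras,
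by restriction to the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benson and Witherspoon classified the left, right and two-sided localising
ideals in the stable module categories of certain Hopf algebras built from a
finite $p$-group $G$. Their proof quotes the stratification theorem of Benson,
Iyengar and Krause. We give a short proof that includes the required case of
that theorem. It rests on the K\"unneth formula for $G\times G$ and makes no
use of elementary abelian subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Support varieties attach geometric data to modules, and in favourable cases
these data decide which modules can be built from which. The model result is
due to Benson, Iyengar and Krause \cite{BIK3}: for a finite group $G$, the
tensor ideal localising subcategories of $\StMod(kG)$ correspond to the sets of
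nonmaximal homogeneous primes of $H^*(G,k)$. Benson and Witherspoon \cite{BW}
deduced from it a classification of one-sided and two-sided localising ideals
for a family of Hopf algebras whose tensor product is not commutative. Thick
two-sided ideals of finite dimensional modules over these algebras were studied
further by Nakano, Vashaw and Yakimov \cite{NVY}.

The deduction in \cite{BW} is brief, and the difficulty lies in the theorem
about groups. The proof in \cite{BIK3} reduces to elementary abelian subgroups
by the theorems of Quillen and Chouinard, and then passes through a Koszul dg
algebra, an exterior algebra and a polynomial ring. The simplified proof of
Benson, Iyengar, Krause and Pevtsova \cite{BIKP1} relies on the theory of
$\pi$-points and on a version of Dade's lemma for cosupport over transcendental
field extensions. Krause's recent notes \cite{Kr2} also go through elementary
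abelian subgroups. Kendall \cite{Ke} removes Quillen's theorem from the
reduction, but keeps Chouinard's theorem and the elementary abelian case as
inputs.

Our aim is to prove the theorem of Benson and Witherspoon with none of these
tools. The central point is that two nonzero modules $X$ and $Y$ concentrated
at the same prime $\p$ have a nonzero stable map between them in some degree.
To see this, we represent them by complete resolutions and regard
$Z=\Hom_k(X,Y)$ as a complex of modules for $G\times G$.
\begin{itemize}
\item The K\"unneth formula computes the cohomology of $Z$, and shows that the
point of the diagonal corresponding to $\p$ is in the support of $Z$.
\item For $p$-groups, a point of the support that comes from a subgroup
survives restriction to that subgroup. This is proved directly, one step of
index $p$ at a time.
\item Hence $Z$ is nonzero on the diagonal subgroup, where its cohomology
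consists of the stable maps from $X$ to $Y$.
\end{itemize}
Beyond standard homological algebra, we quote the finite generation of group
cohomology, the restriction formula for the Evens norm, and formal properties
of localisation in triangulated categories. The argument is specific to
$p$-groups, which is the setting of the theorem in \cite{BW}; the papers
\cite{BIK3,BIKP1} treat all finite groups.

Several ingredients have a history. Combining the K\"unneth formula with
restriction to the diagonal is the classical route to the tensor product
theorem for varieties \cite[\S5.7]{Be}, \cite{BCR}. We apply it to $\Hom$, and
prove the statement about subgroups first. That statement is part of the
subgroup theorem \cite{AS,BCR,BIK3}, which in \cite{BIK3} is a consequence of
the classification. Our proof of it uses a Bockstein in the manner of Quillen
and Venkov \cite{QV} and Chouinard \cite{Ch}, and a familiar application of the
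norm \cite{Ev}. The reduction of the classification to the nonvanishing of maps
follows \cite[Lemma~3.9]{BIK3}, and the noetherian induction is of the kind
found in \cite{Ne,HPS}. Algebraically independent classes are used to reach
closed points in \cite{BIKP2}, and the diagonal bimodule is used to study
generation in commutative algebra in \cite{BILP}. What we offer as new is the
proof of Theorem~\ref{hom}, and with it this route to the classification.

Throughout, $k$ is a field of characteristic $p$, $G$ is a nontrivial finite
$p$-group, and $L$ is a finite group acting on $G$ by automorphisms.
Section~\ref{tensor} describes the Hopf algebra $A=kG\ot k[L]$ and its tensor
product. Section~\ref{support} recalls supports and treats restriction to
subgroups. The classification is proved in Section~\ref{localising}, as
Theorem~\ref{main}.

\section{The Hopf algebra and its tensor product}\label{tensor}

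Let $k[L]$ be the algebra of functions on $L$, with primitive idempotents
$e_\ell$ for $\ell\in L$. The Hopf algebra of \cite{BW} is the algebra
$A=kG\ot k[L]$ with coproduct
\[
\Delta(g\ot e_\ell)=\sum_{xy=\ell}(g\ot e_x)\ot({}^{x^{-1}}\!g\ot e_y).
\]
An $A$-module $M$ is thus a family of $kG$-modules $M_\ell=e_\ell M$. For a
$kG$-module $X$, write $X\at{\ell}$ for the $A$-module with $X$ in position
$\ell$ and zero elsewhere. Write ${}^x\!X$ for the space $X$ with $g$ acting as
${}^{x^{-1}}\!g$. The following is the tensor product formula of
\cite[Theorem~2.1]{BW}.

\begin{lemma}\label{tp}
For $kG$-modules $X,Y$ and $x,y\in L$, we have
$X\at{x}\ot Y\at{y}\cong (X\ot{}^xY)\at{xy}$.
\end{lemma}

\begin{proof}
Only the term indexed by $(x,y)$ in the coproduct can act nontrivially. So
$g\ot e_\ell$ acts as $g\ot{}^{x^{-1}}\!g$ if $\ell=xy$, and as zero otherwise.
\end{proof}

\section{Supports and restriction to subgroups}\label{support}

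The ring $H^*(G,k)$ is a finitely generated graded commutative $k$-algebra
\cite{Ev}. Its elements, ideals, modules and localisations are understood to be
homogeneous. Let $\V_G$ be its set of nonmaximal primes. We write $\sHom^*$ for
graded maps in $\StMod(kG)$, so that Tate cohomology is
$\tH^*(G,X)=\sHom^*(k,X)$.

A \emph{localising subcategory} is a full triangulated subcategory closed under
direct sums, and hence under summands. The one generated by $X$ is $\Loc(X)$.
Every $kG$-module has a finite filtration with trivial action on the factors,
so $\Loc(k)=\StMod(kG)$. Consequently $X\ot Y$ lies in $\Loc(X)$, and $X=0$ in
$\StMod(kG)$ if and only if $\tH^*(G,X)=0$.

A class $\zeta\in H^n(G,k)$ acts on $X$ as $\zeta\ot X\colon X\to\Sigma^nX$,
with cone $X\kos\zeta\cong(k\kos\zeta)\ot X$. Iterating along a finite sequence
of classes gives a \emph{Koszul object} on $X$. We write $X\kos\p$ when the
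sequence is a chosen list of generators of $\p$. If a class acts nilpotently,
or invertibly, on $X$, then it does so on every $X\ot Y$.

The \emph{support} $\V_G(X)$ is the set of primes $\p$ at which the local
cohomology $\Gamma_\p X$ of \cite{BIK1} is nonzero. We use the following formal
facts.
\begin{itemize}
\item The class $\zeta$ acts nilpotently on $X\kos\zeta$
\cite[Lemma~5.11]{BIK1}.
\item For each prime $\p$ there is a localisation $X_\p\cong k_\p\ot X$ with
$\tH^*(G,X_\p)\cong\tH^*(G,X)_\p$ \cite[Theorem~4.7 and \S8]{BIK1}.
\item The objects $\Gamma_\p X$ and $X_\p\kos\p$ generate the same localising
subcategory \cite[Proposition~2.11]{BIK2}.
\item If $\D$ is a localising subcategory generated by a set of objects, then
each $X$ lies in a triangle $X'\to X\to Y\to\Sigma X'$ with $X'$ in $\D$ and
$\sHom^*(\D,Y)=0$ \cite[Lemma~2.1]{BIK2}.
\end{itemize}
Put $K_\p=k_\p\kos\p$. Then
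\[
\V_G(X)=\{\p\mid K_\p\ot X\ne0\}.
\]
So the modules with support in a given set form a localising subcategory. In
particular, $\V_G(Y)\subseteq\V_G(X)$ whenever $Y\in\Loc(X)$.

Moreover $K_\p\neq0$ exactly when $\p\in\V_G$. Indeed, if $\p$ is not maximal
then $\tH^*(G,k)_\p=H^*(G,k)_\p$ is nonzero and finitely generated, and by
Nakayama's lemma this persists as we cone off elements of $\p$. If $\p$ is
maximal then the finite dimensional module $k\kos\p$ has no cohomology in large
degrees, so it is projective.

Call $X$ \emph{$\p$-primary} if it is nonzero in $\StMod(kG)$, the elements of
$\p$ act nilpotently on it, and the elements outside $\p$ act invertibly. For
example, $K_\p\ot X$ is $\p$-primary whenever it is nonzero. No class can act
both nilpotently and invertibly on a nonzero object.

\begin{lemma}\label{primary}
Let $X$ be a $kG$-module.
\begin{itemize}
\item[\rm(i)] If $\tH^*(G,X)_\p$ is nonzero and killed by a power of $\p$, then
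$\p\in\V_G(X)$.
\item[\rm(ii)] If $X$ is $\p$-primary, then $\V_G(X)=\{\p\}$.
\item[\rm(iii)] If $X\ne0$ in $\StMod(kG)$, then some Koszul object on $X$ is
$\p$-primary for some $\p\in\V_G(X)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $\zeta\in\p$, the long exact sequence shows that the hypothesis passes
from $X$ to $X\kos\zeta$, because a nilpotent endomorphism of a nonzero module
has nonzero kernel. Hence $\tH^*(G,K_\p\ot X)\cong\tH^*(G,X\kos\p)_\p$ is
nonzero.

(ii) By (i), $\p\in\V_G(X)$. If $K_\q\ot X\neq0$ then this object is both
$\p$-primary and $\q$-primary, so $\q=\p$.

(iii) Consider the finite sequences of classes, including the empty one, whose
Koszul object on $X$ is nonzero. Choose one for which the ideal $\p$ it
generates is maximal among these, and let $Y$ be its Koszul object. Elements of
$\p$ act nilpotently on $Y$. If $\zeta\notin\p$ then $Y\kos\zeta=0$, so $\zeta$
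acts invertibly on $Y$. It follows that $\p$ is prime and that $Y$ is
$\p$-primary. Finally, $\p\in\V_G(Y)\subseteq\V_G(X)$ by (ii).
\end{proof}

For a normal subgroup $H$ of $G$ and a class $y\in H^*(H,k)$ of even degree, the
Evens norm is a class $\mathcal N(y)\in H^*(G,k)$ satisfying
$\res\mathcal N(y)=\prod_{g\in G/H}{}^g y$; see \cite[Theorem~6.1.1]{Ev}.

\begin{lemma}\label{subgroup}
Let $H$ be a subgroup of $G$, let $\q$ be a prime of $H^*(H,k)$, and put
$\p=\res^{-1}(\q)$. If $\p\in\V_G(X)$, then $\q\in\V_H(X\da_H)$.
\end{lemma}

\begin{proof}
The statement is transitive in $H$, and $G$ is a $p$-group, so we may assume
that $H$ is normal of index $p$. Let $g$ generate $G/H$, and let
$\beta\in H^2(G,k)$ be the class of the extension
\[
0\to k\to k[G/H]\xrightarrow{\,g-1\,}k[G/H]\to k\to0 .
\]
This splits over $H$, so $\res\beta=0$ and $\beta\in\p$. Hence $\beta$ acts
nilpotently on the $\p$-primary module $Y=K_\p\ot X$. If $Y\da_H$ were
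projective then $k[G/H]\ot Y$ would be projective, and tensoring the extension
with $Y$ would show that $\beta$ acts invertibly. So $Y\da_H$ is not
projective.

By Lemma~\ref{primary}(iii), some Koszul object on $Y\da_H$ is $\q'$-primary,
with $\q'\in\V_H(Y\da_H)\subseteq\V_H(X\da_H)$. On this object $\res\zeta$ acts
nilpotently if $\zeta\in\p$, and invertibly otherwise. Therefore
$\res^{-1}(\q')=\p$.

For $y\in\q$ we now have $\mathcal N(y^2)\in\res^{-1}(\q)=\res^{-1}(\q')$, so
some $G$-conjugate of $y$ lies in $\q'$. By homogeneous prime avoidance, $\q$
is contained in a conjugate of $\q'$. By symmetry, $\q'$ is contained in a
conjugate of $\q$. Since $G$ is finite, $\q$ and $\q'$ are conjugate. But
$X\da_H$ is isomorphic to its $G$-conjugates, so its support is $G$-stable and
contains $\q$.
\end{proof}

\section{Localising subcategories}\label{localising}

We begin with the result on which the classification depends.

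\begin{thm}\label{hom}
If $X$ and $Y$ are $\p$-primary $kG$-modules, then $\sHom^*(X,Y)\ne0$.
\end{thm}

\begin{proof}
We identify $\StMod(kG)$ with the homotopy category of acyclic complexes of
injective (equivalently, free) $kG$-modules, by taking complete resolutions.
Let $I$ be an injective resolution of $k$, so that classes $\zeta\in H^*(G,k)$
are represented by chain maps from $I$ to its shifts. We recall the standard
descriptions of the action \cite{Kr1,BK}. The map $X\to I\ot X$ is a homotopy
equivalence, under which $\zeta$ acts as $\zeta\ot X$. Both $X^G$ and
$\Hom_{kG}(I,X)$ compute $\tH^*(G,X)$, and $\zeta$ acts on the second by
precomposition.

Let $G\times G$ act on the complex $Z=\Hom_k(X,Y)$, the first factor through
$X$ and the second through $Y$. It is an acyclic complex of injective modules,
and so an object of $\StMod(k[G\times G])$. On the diagonal subgroup $G$ its
invariants are $\Hom_{kG}(X,Y)$, whence
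\[
\tH^*(G,Z\da_G)=\sHom^*(X,Y).
\]
Let $\PP$ be the preimage of $\p$ under restriction to the diagonal, that is,
under the multiplication map $\mu\colon H^*(G,k)\ot H^*(G,k)\to H^*(G,k)$. By
Lemma~\ref{subgroup} applied to $G\times G$, it suffices to prove that
\begin{equation}\label{goal}
\PP\in\V_{G\times G}(Z).
\end{equation}
Let $R$ be the even degree subring of $H^*(G,k)$. Every homogeneous element of
$H^*(G\times G,k)$ has its $p$th power in $R\ot R$. So localisation at $\PP$,
and nilpotence of its action, can be computed over $R\ot R$. We keep the names
$\p$ and $\PP$ for the contractions of these primes to $R$ and $R\ot R$.

\smallskip\noindent\emph{Step 1. The cohomology of $Z$.}
Put $U=\tH^*(G,X)$ and $V=\tH^*(G,Y)$. The outer tensor product $I\ot I$ is an
injective resolution of $k$ for $G\times G$, and adjunction gives
\[
\Hom_{k[G\times G]}(I\ot I,Z)\cong
\Hom_k\bigl((I\ot X)_G,\ \Hom_{kG}(I,Y)\bigr).
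\]
Multiplication by $\sum_{g\in G}g$ identifies the coinvariants of a free module
with its invariants, so $(I\ot X)_G$ has cohomology $U$. Complexes of vector
spaces split, and we obtain
\begin{equation}\label{kunneth}
\tH^*(G\times G,Z)\cong\Hom^*_k(U,V),
\end{equation}
where $a\ot b\in R\ot R$ acts by $f\mapsto b\circ f\circ a$.

Since $X$ and $Y$ are $\p$-primary, $U$ and $V$ are nonzero modules over
$B=R_\p/\p^nR_\p$ for some $n$. Choose a maximal family $t_1,\dots,t_d$ of
homogeneous elements of $R$ that are algebraically independent modulo $\p$. Let
$F\subseteq B$ be the graded field obtained from $k[t_1,\dots,t_d]$ by
inverting all nonzero homogeneous elements. The graded domain generated by
$R/\p$ and $F$ is generated over $F$ by finitely many homogeneous algebraic
elements. It is therefore finite dimensional over $F$, hence a graded field,
and so it equals $B/\p B$. It follows that $B$ is finite dimensional over $F$.

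\smallskip\noindent\emph{Step 2. From $k$-linear maps to $F$-linear maps.}
Put $\delta_i=t_i\ot1-1\ot t_i$, and
\[
Z_i=Z\kos(\delta_1,\dots,\delta_i),\qquad
Q_i=(U\ot_kF)/(\delta_1,\dots,\delta_i)(U\ot_kF).
\]
The $\delta_i$ form a regular sequence in the polynomial ring on the elements
$t_j\ot1$ and $1\ot t_j$. The module $U\ot_kF$ is free over the localisation
$F\ot_kF$ of that ring, because $U$ is free over $F$. Thus, up to degree
shifts, there are exact sequences
\[
0\to Q_{i-1}\xrightarrow{\,\delta_i\,}Q_{i-1}\to Q_i\to0,
\]
and $Q_d=U$. Regard $Q_i$ as an $F$-module through the right hand tensor
factor, and apply the exact functor $\Hom^*_F(-,V)$. We find that $\delta_i$ is
surjective on $\Hom_F^*(Q_{i-1},V)$, with kernel $\Hom^*_F(Q_i,V)$.

Now \eqref{kunneth} says that $\tH^*(G\times G,Z_0)\cong\Hom^*_F(Q_0,V)$. By
induction, the long exact sequence of a cone gives
$\tH^*(G\times G,Z_i)\cong\Hom^*_F(Q_i,V)$ as $R\ot R$-modules, up to a shift.
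In particular, the cohomology of $Z_d$ is a shift of
\[
N=\Hom^*_F(U,V).
\]

\smallskip\noindent\emph{Step 3. Localisation at $\PP$.}
The ring $R\ot R$ acts on $N$ through $C=B\ot_FB$, which is finite dimensional
over $F$ and hence graded artinian. The ring $C$ is obtained from a quotient of
$R\ot R$ by inverting elements outside $\PP$. So $C_\PP$ is a graded artinian
quotient of the graded local ring $(R\ot R)_\PP$. A power of $\PP$ therefore
kills $C_\PP$, and with it $N_\PP$.

Since $\p B$ is nilpotent, the graded field $B/\p B$ is, up to shifts, both a
quotient of $U$ and a submodule of $V$. This gives a nonzero homogeneous
$B$-linear map $f\colon U\to V$. An element $w\in R\ot R$ sends $f$ to
$\mu(w)f$, and if $w\notin\PP$ then $\mu(w)$ is invertible on $V$. Hence $f$ is
nonzero in $N_\PP$.

Lemma~\ref{primary}(i) now gives
$\PP\in\V_{G\times G}(Z_d)\subseteq\V_{G\times G}(Z)$, which is \eqref{goal}.
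\end{proof}

We can now deduce the case of \cite[Theorem~10.3]{BIK3} that concerns
$p$-groups.

\begin{thm}\label{group}
The assignment $\W\mapsto\{X\mid\V_G(X)\subseteq\W\}$ is a bijection from the
subsets of $\V_G$ to the localising subcategories of $\StMod(kG)$. Its inverse
sends a subcategory to the union of the supports of its objects.
\end{thm}

\begin{proof}
A subset $\W$ is recovered from its subcategory, since $\V_G(K_\p)=\{\p\}$ for
$\p\in\V_G$. Conversely, let $\C$ be localising, let $\W$ be the union of the
supports of its objects, and suppose that $\V_G(X)\subseteq\W$. We must show
that $X\in\C$.

For each $\p\in\W$, tensoring a suitable object of $\C$ with $K_\p$ gives a
$\p$-primary object $M(\p)$ of $\C$. Let $\D\subseteq\C$ be the localising
subcategory generated by these. Choose a triangle $X'\to X\to Y\to\Sigma X'$
with $X'\in\D$ and $\sHom^*(\D,Y)=0$. Then $\V_G(Y)\subseteq\W$.

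If $Y\ne0$, Lemma~\ref{primary}(iii) provides a Koszul object $Y'$ on $Y$ that
is $\p$-primary for some $\p\in\W$. Since $Y'$ is obtained from $Y$ by finitely
many cones, $\sHom^*(M(\p),Y')=0$. This contradicts Theorem~\ref{hom}. So $Y=0$
and $X\cong X'$ lies in $\C$.
\end{proof}

We return to $A$. In \cite{BW}, supports of $A$-modules are defined by the
local cohomology functors for the action of $H^*(G,k)\ot k[L]$ through
Hochschild cohomology. This ring is a product of copies of $H^*(G,k)$ indexed
by $L$, and $\StMod(A)$ is the corresponding product of copies of $\StMod(kG)$.
Each factor of the ring acts on its factor of the category as in
Section~\ref{support}, and as zero on the others. The support is therefore
\[
\V_A(M)=\{(\p,\ell)\mid\p\in\V_G(M_\ell)\}\subseteq\V_G\times L.
\]
The group $L$ acts on $\V_G$ by transport of structure, so that
$\V_G({}^x\!X)={}^x\V_G(X)$. Let $L\times L$ act on $\V_G\times L$ by
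\[
(x,y)\cdot(\p,\ell)=({}^x\p,\ x\ell y^{-1}).
\]
A localising subcategory of $\StMod(A)$ is a \emph{left}, \emph{right} or
\emph{two-sided ideal} if it is closed under tensoring with arbitrary
$A$-modules on the left, on the right, or on both sides.

\begin{thm}[Benson--Witherspoon]\label{main}
Support induces bijections between
\begin{itemize}
\item[\rm(i)] left ideal localising subcategories of $\StMod(A)$ and sets of
orbits of $L\times1$ on $\V_G\times L$;
\item[\rm(ii)] right ideal localising subcategories of $\StMod(A)$ and sets of
orbits of $1\times L$ on $\V_G\times L$;
\item[\rm(iii)] two-sided ideal localising subcategories of $\StMod(A)$ and sets
of orbits of $L\times L$ on $\V_G\times L$.
\end{itemize}
A set of orbits corresponds to the modules whose support is contained in the
union of those orbits. That union is recovered from the subcategory as the
union of the supports of its objects.
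\end{thm}

\begin{proof}
A localising subcategory of $\StMod(A)$ is closed under sums and summands, so
it is a product of localising subcategories of the factors $\StMod(kG)$. By
Theorem~\ref{group}, it equals $\C_\W=\{M\mid\V_A(M)\subseteq\W\}$ for a unique
subset $\W\subseteq\V_G\times L$, namely the union of the supports of its
objects.

Every $A$-module has a finite filtration whose factors are direct sums of the
simple modules $k\at{x}$. So $\C_\W$ is an ideal on a given side if and only if
it is closed under tensoring on that side with each $k\at{x}$. By
Lemma~\ref{tp},
\[
\V_A\bigl(k\at{x}\ot M\ot k\at{y^{-1}}\bigr)=(x,y)\cdot\V_A(M).
\]
Each point $(\p,\ell)$ is the support of a module, namely $K_\p\at{\ell}$. It
follows that $\C_\W$ is a left, right or two-sided ideal if and only if $\W$ is
stable under $L\times1$, $1\times L$ or $L\times L$, respectively.
\end{proof}

\begin{remark}
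The field $k$ is algebraically closed in \cite{BW}, but the proof above does
not need this. The hypothesis that $G$ is a $p$-group enters in two ways: the
trivial module generates the stable category, and the diagonal is joined to
$G\times G$ by a chain of subgroups, each normal of index $p$ in the next.
\end{remark}

As noted in \cite{BW}, the same sets of orbits classify the nonzero ideal
localising subcategories of $\Mod(A)$. Indeed, if $M\neq0$ then by
Lemma~\ref{tp} both $A\ot M$ and $M\ot A$ have a nonzero free $kG$-module in
every position. So a nonzero ideal contains all projective modules, and is the
preimage of an ideal of $\StMod(A)$.

\end{document}
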